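# A direct proof that Shelukhin's quasimorphism does not extend

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawasaki, Kimura, Maruyama, Matsushita and Mimura proved that Shelukhin's quasimorphism does not extend from $\widetilde{\mathrm{Ham}}(M)$ to $\widetilde{\mathrm{Symp}}_0(M)$ when $M$ is a product with a surface of genus at least two, or a blow-up of a torus. We prove this by one short computation from the definition. On a pair of opposite shears of a cylinder, the area term of the quasimorphism cancels exactly, and the curvature term is evaluated by Fubini's theorem. We also give short deductions of their other two main theorems.

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. A *quasimorphism* on a group is a real function $\phi$ with finite defect $D(\phi)=\sup_{a,b}|\phi(ab)-\phi(a)-\phi(b)|$. Shelukhin [Sh] constructed a homogeneous quasimorphism $\mathfrak S$ on the universal cover $\widetilde{\mathrm{Ham}}(M)$, which is a normal subgroup of $\widetilde{\mathrm{Symp}}_0(M)$. The main theorem of [K1] is the following.

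**Theorem A** ([K1]). *Let $(M,\omega)$ be one of the following.*

1. *A product $(\Sigma,\omega_\Sigma)\times(N,\omega_N)$, where $\Sigma$ is a closed surface of genus at least two and $N$ is any closed connected symplectic manifold, possibly a point.*
2. *A blow-up of the torus $T=\prod_{i=1}^n(\mathbb R/2r_i\mathbb Z)^2$, $n\ge2$, with the form $\omega_0=\sum dx_i\wedge dy_i$, performed inside the standard ball $B$ of radius $r<\min r_i$ centred at $0$.*

*Then no quasimorphism on $\widetilde{\mathrm{Symp}}_0(M)$ restricts to $\mathfrak S$.*

In case 2, as in [K1, §2.6], $\pi\colon M\to T$ is the complex blow-up at $0$. The symplectic form $\omega$ equals $\pi^*\omega_0$ outside $\pi^{-1}(B)$, and it restricts to a positive multiple of the Fubini–Study form on the exceptional divisor $E\cong\mathbb{CP}^{n-1}$. We use no other property of $\omega$.

### Previous work

Kawasaki and Kimura [KK] proved the analogous statement for Py's Calabi quasimorphism on surfaces. They tested it on the commutator of a shear and a translation. This idea is used in [K1], and we use it too.

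The difficulty is to evaluate $\mathfrak S$ on the commutator. In [K1] this is done indirectly, using:

- two isotopies of a punctured torus $P$, and a previously computed Calabi invariant of their commutator;
- Shelukhin's quasimorphism for the open manifold $P\times N$;
- his formula for its behaviour under open embeddings, applied both to $M$ and to an auxiliary manifold $T^2\times N$;
- the extension theorem for invariant quasimorphisms on split group extensions, which shows that the value on $T^2\times N$ is zero.

The sequel [K2] refines Theorem A. It develops a theory of bilinear forms on $H^1(M;\mathbb R)$ that determines the intermediate subgroups to which $\mathfrak S$ extends. We do not reprove those refinements. A related Lie algebra cocycle was computed by Diez and Ratiu [DR, §5.2].

### What is new

Our proof uses none of the four ingredients above. The new observation is that, for a suitable almost complex structure, the area term in the definition of $\mathfrak S$ vanishes exactly, already before homogenization. This gives the following criterion. Here $A(\cdot)$ is the average Hermitian scalar curvature, with $A(\mathrm{point})=0$.

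**Theorem 1.** *Suppose that $M$ contains an open set*
$$U=(-\varepsilon,\varepsilon)\times(\mathbb R/\ell\mathbb Z)\times N,\qquad \omega|_U=dx\wedge dy+\omega_N,$$
*where $N$ is a closed symplectic manifold. Suppose also that $[dy]\in H^1(U;\mathbb R)$ is the restriction of a class on $M$. Then there is a smooth function $H\ge0$, $H\not\equiv0$, whose flow $\tilde h_t\in\widetilde{\mathrm{Ham}}(M)$ consists of single commutators in $\widetilde{\mathrm{Symp}}_0(M)$ and satisfies*
$$\mathfrak S(\tilde h_t)=t\,\bigl(A(M)-A(N)\bigr)\int_M H\,\omega^n. \tag{1}$$
*If $A(M)\ne A(N)$, then $\mathfrak S$ does not extend to a quasimorphism on $\widetilde{\mathrm{Symp}}_0(M)$.*

Section 2 recalls the definition of $\mathfrak S$. Sections 3 and 4 prove Theorems 1 and A, using nothing about $\mathfrak S$ beyond that definition. Section 5 deduces the other two main theorems of [K1].

## 2. The definition of $\mathfrak S$

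We follow [Sh, §§1.5–1.7]; see also [K1, §2.4].

**Area.** The compatible complex structures on a symplectic vector space form a Siegel space. It is contractible, any two of its points are joined by a unique geodesic, and the linear symplectic group preserves its Kähler form and its geodesics.

For a path $\gamma$ in this space, let $\operatorname{area}(\gamma)$ be the integral of the Kähler form over a disc bounded by $\gamma$ followed by the geodesic back to its starting point. Thus area is invariant under linear symplectic maps, and it changes sign when the path is reversed.

**Curvature.** An $\omega$-compatible almost complex structure $J$ on $M$ has a canonical connection. It is the unique connection that preserves $J$ and the metric and whose torsion has no $(1,1)$-part. Its curvature on $\Lambda^n_{\mathbb C}TM$ gives a closed real 2-form $\rho_J$ representing $2\pi c_1(M)$. The Hermitian scalar curvature $S(J)$ and its average are given by
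$$S(J)\,\omega^n=n\,\rho_J\wedge\omega^{n-1},\qquad A(M)=\frac{\int_M S(J)\,\omega^n}{\int_M\omega^n}=\frac{2\pi n\int_M c_1(M)\,[\omega]^{n-1}}{\int_M\omega^n}.$$

By uniqueness, the canonical connection is natural under symplectomorphisms $h$, and on a product it is the product connection. Hence
$$S(h_*J)=S(J)\circ h^{-1},\qquad S(J_1\oplus J_2)(p_1,p_2)=S(J_1)(p_1)+S(J_2)(p_2). \tag{2}$$
A constant $J$ on a flat cylinder or torus has $S(J)=0$.

**The quasimorphism.** Let $\tilde\varphi\in\widetilde{\mathrm{Ham}}(M)$ be represented by a path $(\varphi_\tau)_{\tau\in[0,1]}$ generated by Hamiltonians $F_\tau$ of mean zero. Set
$$\nu_J(\tilde\varphi)=\int_{p\in M}\operatorname{area}\bigl(\tau\mapsto(\varphi_{\tau*}J)_p\bigr)\,\omega^n\;-\;\int_0^1\!\!\int_M S(\varphi_{\tau*}J)\,F_\tau\,\omega^n\,d\tau. \tag{3}$$
The first term is the integral $\int_D\Omega$ of [Sh] and [K1], written fibre by fibre. By [Sh, Theorem 1 and §1.7], $\nu_J$ is a well-defined quasimorphism, and
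$$\mathfrak S(\tilde\varphi)=\lim_{k\to\infty}\nu_J(\tilde\varphi^k)/k$$
is independent of $J$.

We will evaluate the two terms of (3) separately, and the first will be zero. Other sign or normalization conventions therefore change (1) only by a nonzero factor.

## 3. Proof of Theorem 1

Write points of $U$ as $(x,y,z)$. Our convention is $\iota_{X_H}\omega=-dH$, so a function $H(x)$ has Hamiltonian vector field $H'(x)\partial_y$.

By hypothesis there is a closed 1-form $\beta$ on $M$ with $\beta|_U=dy+dq$ for some function $q$. Subtract $d(\chi(x)q)$, where $\chi$ has compact support in $(-\varepsilon,\varepsilon)$ and equals $1$ for $|x|\le\varepsilon/2$. After halving $\varepsilon$, we may assume that $\beta|_U=dy$.

**Step 1: the commutator.** The symplectic vector field $Y$ defined by $\iota_Y\omega=\beta$ equals $\partial_x$ on $U$. Its time-$\varepsilon$ map $g$ therefore sends $(x,y,z)$ to $(x+\varepsilon,y,z)$ whenever $-\varepsilon<x<0$.

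Choose a smooth function $u\ge0$ on $\mathbb R$, not identically zero, with compact support in $(-\varepsilon,0)$. Let $f_t$ be the flow of the symplectic vector field $u(x)\partial_y$, extended by zero to $M$. Then $gf_tg^{-1}$ is the flow of $u(x-\varepsilon)\partial_y$. So $h_t=f_tgf_t^{-1}g^{-1}$ is the identity outside $U$, and on $U$ it is
$$h_t(x,y,z)=\bigl(x,\;y+tH'(x),\;z\bigr),\qquad\text{where }H(x)=\int_{x-\varepsilon}^{x}u(s)\,ds .$$
The function $H$ is nonnegative, nonzero and compactly supported in $U$, and $h_t$ is its Hamiltonian flow.

Lift these flows to the universal cover. There, conjugation by $\tilde g$ is conjugation of paths by the endpoint $g$. Hence $\tilde h_t=[\tilde f_t,\tilde g]$ for all $t$.

Since $H'(x)=u(x)-u(x-\varepsilon)$, we also have
$$H''(x+\varepsilon)=-H''(x)\qquad(-\varepsilon<x<0). \tag{4}$$

**Step 2: the area term is zero.** Let $j$ be the standard complex structure in the coordinates $(x,y)$, and let $J_N$ be compatible with $\omega_N$. Choose a compatible $J$ on $M$ that equals $j\oplus J_N$ near $\operatorname{supp}H$. This is possible because Siegel space is contractible. We apply (3) to the path $\varphi_\tau=h_{\tau t}$.

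Put $Q_s=\begin{pmatrix}1&0\\ s&1\end{pmatrix}\oplus\mathrm{id}$, acting on $\mathbb R^2\oplus T_zN$. Let $a_z(s)$ be the area of the path
$$\gamma_s(\tau)=(Q_{\tau s})_*\bigl(j\oplus J_N(z)\bigr),\qquad 0\le\tau\le1 .$$
We have $(Q_{-s})_*\gamma_s(\tau)=\gamma_{-s}(1-\tau)$. So a linear symplectic map carries $\gamma_s$ to the reverse of $\gamma_{-s}$, and therefore
$$a_z(-s)=-a_z(s). \tag{5}$$

The map $h_{\tau t}$ preserves $x$ and $z$, and its differential is $Q_{\tau tH''(x)}$. The first integrand in (3) thus equals $a_z(tH''(x))$ on $U$ and vanishes outside $U$. By (4) and (5), its values at $(x,y,z)$ and $(x+\varepsilon,y,z)$ cancel for $-\varepsilon<x<0$. Its integral is zero.

**Step 3: the curvature term.** The path $h_{\tau t}$ has normalized Hamiltonian $t(H-\bar H)$, where $\bar H$ is the mean of $H$ over $M$. The flow preserves $H$ and $\omega^n$. By the first identity in (2) and Step 2,
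$$\nu_J(\tilde h_t)=-t\int_M S(J)\,(H-\bar H)\,\omega^n=t\int_M\bigl(A(M)-S(J)\bigr)H\,\omega^n .$$
On $\operatorname{supp}H$, the second identity in (2) gives $S(J)=S(J_N)(z)$. Since $H$ depends only on $x$, Fubini's theorem lets us replace $S(J)$ by its average $A(N)$. Thus
$$\nu_J(\tilde h_t)=t\,\bigl(A(M)-A(N)\bigr)\int_M H\,\omega^n .$$
This is linear in $t$, so homogenization does not change it. This proves (1).

**Step 4: conclusion.** Any quasimorphism $\phi$ satisfies $|\phi(a)+\phi(a^{-1})|\le2D(\phi)$, and hence $|\phi([a,b])|\le7D(\phi)$. If $A(M)\ne A(N)$, then by (1) $\mathfrak S$ is unbounded on the commutators $[\tilde f_t,\tilde g]$. So it has no extension. ∎

## 4. Proof of Theorem A

We check the hypotheses of Theorem 1.

**Products.** Take a non-separating simple closed curve in $\Sigma$. It has a neighbourhood $C=(-\varepsilon,\varepsilon)\times\mathbb R/\mathbb Z$ on which $\omega_\Sigma=dx\wedge dy$. The curve is nonzero in $H_1(\Sigma;\mathbb R)$, so $[dy]$ extends to $\Sigma$. Take $U=C\times N$. By (2),
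$$A(\Sigma\times N)-A(N)=A(\Sigma)=\frac{2\pi\,(2-2\operatorname{genus}\Sigma)}{\int_\Sigma\omega_\Sigma}\ne0 .$$

**Blow-ups.** The slab $U=\{r<x_1<2r_1-r\}\subset T$ misses $B$, so it is also an open symplectic submanifold of $M$. It has the required form, with $x=x_1-r_1$, $y=y_1$, and $N$ the flat torus in the remaining coordinates. The closed form $\pi^*dy_1$ extends $dy$, and $A(N)=0$.

The standard blow-up formula $c_1(M)=-(n-1)\,\mathrm{PD}[E]$ gives
$$\int_M c_1(M)\,[\omega]^{n-1}=-(n-1)\int_E\omega^{n-1}\ne0 .$$
Hence $A(M)\neq0=A(N)$. ∎

For completeness, here is a proof of the blow-up formula for every $\omega$ allowed in Theorem A. The set $M\setminus E$ deformation retracts onto $T\setminus B$, where the tangent bundle is symplectically trivial. By the Thom isomorphism, $c_1(M)=k\,\mathrm{PD}[E]$ for some $k$. On a projective line in $E$, the bundle $TE$ has degree $n$ and the normal bundle has degree $-1$. Evaluating both sides on this line gives $n-1=-k$.

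## 5. The other two main theorems of [K1]

As in [K1], these are formal consequences of Theorem A. We include the deductions so that nothing depends on the lemmas of that paper. Group cohomology has real coefficients, and $\delta w(a,b)=w(a)+w(b)-w(ab)$.

We use the following published facts.

- **Shelukhin [Sh].** The quasimorphism $\mathfrak S$ is invariant under conjugation by $\widetilde{\mathrm{Symp}}_0(M)$. Reznikov's cocycle [Re] on $\mathrm{Symp}(M)$ is defined by letting $b_J(g,h)$ be the integral over $M$ of the Kähler area of the geodesic triangle with vertices $J$, $g_*J$, $(gh)_*J$. It is bounded, and its pullback to $\widetilde{\mathrm{Ham}}(M)$ is $-\delta\nu_J$.
- **Banyaga [Ba].** The flux homomorphism $\Phi\colon\widetilde{\mathrm{Symp}}_0(M)\to H^1(M;\mathbb R)$ is surjective. Its kernel is $\widetilde{\mathrm{Ham}}(M)$, and this group is perfect.

**Theorem B** ([K1]). *For $M$ as in Theorem A, Reznikov's class $[b_J]$ is nonzero in $H^2(\mathrm{Symp}_0(M))$, and hence in $H^2(\mathrm{Symp}(M))$.*

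*Proof.* Suppose that $b_J=-\delta w$ on $\mathrm{Symp}_0(M)$. Since $b_J$ is bounded, the pullback $\tilde w$ of $w$ to $\widetilde{\mathrm{Symp}}_0(M)$ is a quasimorphism. On the perfect group $\widetilde{\mathrm{Ham}}(M)$, the difference $\nu_J-\tilde w$ is a homomorphism, so it vanishes. The homogenization of $\tilde w$ then extends $\mathfrak S$, contradicting Theorem A. ∎

The restatement of the blow-up case in [K1, §2.6] has $\mathrm{Ham}$ in place of $\mathrm{Symp}_0$. The theorem announced in the introduction of [K1], and proved there, is the one above. We make no claim about the restriction to $\mathrm{Ham}$.

For a group $G$, let $H^*_{/b}(G)$ be the cohomology of the complex of cochains modulo bounded cochains. Let $\iota\colon\widetilde{\mathrm{Symp}}_0(M)\to\widetilde{\mathrm{Diff}}_0(M,\omega^n)$ be the natural homomorphism.

**Theorem C** ([K1]). *Let $M$ be as in Theorem A with $n\ge2$, and in case 1 let $N$ be Kähler. Then*
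$$\iota^*\colon H^2_{/b}\bigl(\widetilde{\mathrm{Diff}}_0(M,\omega^n)\bigr)\to H^2_{/b}\bigl(\widetilde{\mathrm{Symp}}_0(M)\bigr)$$
*is not injective.*

*Proof.* Put $V=H^1(M;\mathbb R)$. We first construct a nonzero class in $H^2_{/b}(V)$ that is killed by $\Phi^*$. This is the usual transgression construction; compare the five-term sequence of [K3].

Choose a set-theoretic section $s$ of $\Phi$ with $s(0)=1$. For $k\in\widetilde{\mathrm{Ham}}(M)$ and $v,v'\in V$, define
$$F(k\,s(v))=\mathfrak S(k),\qquad c(v,v')=\mathfrak S\bigl(s(v)s(v')s(v+v')^{-1}\bigr).$$
We have
$$k\,s(v)\,k'\,s(v')=k\cdot\bigl(s(v)k's(v)^{-1}\bigr)\cdot\bigl(s(v)s(v')s(v+v')^{-1}\bigr)\cdot s(v+v').$$
By conjugation invariance, $|\delta F+\Phi^*c|\le2D(\mathfrak S)$. Since $\Phi$ is onto, $\delta c$ is bounded. So $c$ defines a class $[c]\in H^2_{/b}(V)$, and $\Phi^*[c]=0$.

If $c-\delta e$ were bounded for some $e\colon V\to\mathbb R$, then $F+e\circ\Phi-e(0)$ would be a quasimorphism extending $\mathfrak S$. Thus $[c]\neq0$ by Theorem A.

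Next, the map $L\colon V\to H^{2n-1}(M;\mathbb R)$ given by $L(v)=n\,v\smile[\omega]^{n-1}$ is an isomorphism. In case 1 this is the hard Lefschetz theorem. In case 2, every class in $V=\pi^*H^1(T;\mathbb R)$ is the pullback of a closed form vanishing on $B$. So the pairing $\int_M v\,v'\,[\omega]^{n-1}$ equals that of the torus, which is nondegenerate.

The volume flux $\Psi\colon\widetilde{\mathrm{Diff}}_0(M,\omega^n)\to H^{2n-1}(M;\mathbb R)$ satisfies $\Psi\circ\iota=L\circ\Phi$. It has a homomorphic section, by the following argument of Fathi [Fa]. Since $\dim M\ge3$, a basis of $H_1(M;\mathbb R)$ can be represented by disjoint embedded circles. Choose closed Poincaré dual forms $\eta_i$ with disjoint supports. The vector fields $Z_i$ defined by $\iota_{Z_i}\omega^n=\eta_i$ preserve volume and commute. Sending $\sum t_i[\eta_i]$ to the time-one flow of $\sum t_iZ_i$ gives the section.

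Consequently $(L^{-1}\Psi)^*$ is injective on $H^2_{/b}(V)$. The class $(L^{-1}\Psi)^*[c]$ is therefore nonzero, and $\iota^*$ sends it to $\Phi^*[c]=0$. ∎

The construction of $[c]\neq0$ applies to every $M$ in Theorem A. If $s$ could be chosen to be a homomorphism, then $c$ would vanish. This recovers the corollary in [K1] that $\Phi$ has no homomorphic section for these manifolds.

## References

[Ba] A. Banyaga, *Sur la structure du groupe des difféomorphismes qui préservent une forme symplectique*, Comment. Math. Helv. 53 (1978), 174–227.

[DR] T. Diez and T. S. Ratiu, *Norm-squared of the momentum map in infinite dimensions with applications to Kähler geometry and symplectic connections*, arXiv:2405.13308.

[Fa] A. Fathi, *Structure of the group of homeomorphisms preserving a good measure on a compact manifold*, Ann. Sci. École Norm. Sup. (4) 13 (1980), 45–93.

[KK] M. Kawasaki and M. Kimura, *$\hat G$-invariant quasimorphisms and symplectic geometry of surfaces*, arXiv:1911.10855.

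[K1] M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, *Non-extendablity of Shelukhin's quasimorphism and non-triviality of Reznikov's class*, arXiv:2503.09455.

[K2] M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, *Flux homomorphism and bilinear form constructed from Shelukhin's quasimorphism*, arXiv:2503.10283.

[K3] M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, *The space of nonextendable quasimorphisms*, Algebr. Geom. Topol. 25 (2025), 1169–1226.

[Re] A. Reznikov, *Continuous cohomology of the group of volume-preserving and symplectic diffeomorphisms, measurable transfer and higher asymptotic cycles*, Selecta Math. (N.S.) 5 (1999), 181–198.

[Sh] E. Shelukhin, *The action homomorphism, quasimorphisms and moment maps on the space of compatible almost complex structures*, Comment. Math. Helv. 89 (2014), 69–123; arXiv:1105.5814.
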